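\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,palatino}

\title[A short proof of the Bosa--Petzka theorem]{A short proof of the Bosa--Petzka theorem on comparison properties of the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{abstract}
Bosa and Petzka proved that, for the Cuntz semigroup of a simple C*-algebra, $\omega$-comparison is equivalent to $\beta$-comparison and can be expressed through states or functionals. They also showed that it implies property (QQ), and that (QQ) amounts to the corona factorization property together with cancellation of small elements at infinity. We give a short proof of the whole theorem, in which both difficult implications come from one elementary lemma on almost complements.
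\end{abstract}

\maketitle

\section*{Introduction}

The examples of R\o rdam \cite{R03} and Toms \cite{T08} show that comparison of positive elements can fail badly in a simple nuclear C*-algebra. Weak comparison properties of the Cuntz semigroup measure how much of it survives. Ortega, Perera and R\o rdam \cite{OPR} studied three of them: $\omega$-comparison, the corona factorization property (CFP) and property (QQ). Bosa and Petzka \cite{BP} added $\beta$-comparison and cancellation of small elements at infinity. Their main theorem, \cite[Theorem 5.10]{BP}, states that for the Cuntz semigroup of any simple C*-algebra
\[
\omega\text{-comparison}\ \Leftrightarrow\ \beta\text{-comparison}\ \Rightarrow\ \text{(QQ)}\ \Leftrightarrow\ \text{CFP and cancellation},
\]
and it describes the first two properties by means of states and functionals.

Two implications carry the difficulty, and \cite{BP} treats them by different methods. The passage from $\omega$-comparison to $\beta$-comparison rests on a reformulation of the former in terms of series and functionals, on compactness of the cone of functionals, and on Glimm halving. The passage from the CFP and cancellation to (QQ) is a functional calculus construction with several cases \cite[Theorem 5.9]{BP}. For unital separable algebras, Bosa \cite[Section 2]{Bosa} later found another route to this second implication. It goes through the Hjelmborg--R\o rdam criterion for stability \cite{HR} and the decomposable elements of Robert and R\o rdam \cite{RR}.

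We obtain both implications from Lemma \ref{Tails}, whose proof takes a few lines. In each case one has to show that an element $y$ is the largest one, and to do so one needs a suitable series below $y$. In \cite{BP}, $y$ is cut into overlapping layers, and one has to keep enough of $y$ when every second layer is discarded. Here we remove one summand at a time and never try to exhaust $y$. The hypothesis on $y$ passes to each remainder, so the step can be repeated. None of the tools listed in the previous paragraph is needed, nor is the formula for $\beta(x,y)$ in \cite[Proposition 3.2]{BP}. As a by-product, the characterization of (QQ) holds in every simple $\Cu$-semigroup with almost algebraic order, without the additional assumptions of \cite[Propositions 4.28 and 4.29]{BP}.

Working repeatedly in the complement of what has already been chosen is a familiar idea from the study of stability. See \cite{HR}, \cite[Section 4]{OPR} and \cite[Section 2]{Bosa}, and the closely related \cite[Theorem 4.2.1]{BRTTW}. Lemma \ref{Tails} is an order-theoretic form of that idea, and our contribution is to show that it suffices for the theorem. The easy implications are proved much as in \cite{BP}. We include them so that no result of that paper is assumed.

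Section \ref{Sec:Prelim} fixes notation and states the standard facts that we quote. Section \ref{Sec:Beta} relates states and functionals to the value $\beta(x,y)$. Section \ref{Sec:Comp} contains the lemma and its two applications, and Section \ref{Sec:Appl} deduces the theorem.

\section{Notation and Preliminaries}\label{Sec:Prelim}

\subsection{$\Cu$-semigroups}
Let $S$ be a partially ordered abelian monoid whose least element is $0$. We write $x\ll y$ if every increasing sequence with supremum at least $y$ has a term above $x$. We write $x\propto y$ if $x\leq ny$ for some $n\geq1$, and $x<_s y$ if $(k+1)x\leq ky$ for some $k\geq1$. One calls $S$ a \textbf{$\Cu$-semigroup} if the following hold.
\begin{enumerate}[(O1)]
\item Increasing sequences have suprema.
\item Each element is the supremum of a $\ll$-increasing sequence.
\item If $x'\ll x$ and $y'\ll y$, then $x'+y'\ll x+y$.
\item Addition preserves suprema of increasing sequences.
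\end{enumerate}
A series stands for the supremum of its partial sums. We shall also use the axiom of almost algebraic order:
\begin{enumerate}
\item[(O5)] If $u\ll v\leq z$, then $u+z'\leq z\leq v+z'$ for some $z'\in S$.
\end{enumerate}
The Cuntz semigroup $\Cu(A)$ of a C*-algebra $A$ consists of the Cuntz classes $\langle a\rangle$ of positive elements of $A\otimes\K$. It satisfies (O1)--(O4) by \cite{CEI} and (O5) by \cite[Section 7]{RW}.

Applying (O2) to $z$, and (O4) for the second statement, we get
\begin{align}
u\ll z\ &\Longrightarrow\ u\ll v\ll z\ \text{ for some } v,\label{Interpolate}\\
w\ll mz\ &\Longrightarrow\ w\leq mu\ \text{ for some } u\ll z.\label{Shrink}
\end{align}

\subsection{Simplicity and small elements}
A nonzero $\Cu$-semigroup is \textbf{simple} if it has a largest element $\infty$ and $\sup_n nz=\infty$ for each $z\neq0$. This is the case for $\Cu(A)$ when $A$ is a (nonzero) simple C*-algebra. \emph{From now on, $S$ is a simple $\Cu$-semigroup.}

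Call $x\in S$ \textbf{small} if $x\ll\infty$. We use the following consequences of the definitions freely. Finite sums of small elements are small. If $x\ll z$, then $x$ is small. If $x$ is small and $z\neq0$, then $x\propto z$. Finally, by (O2), nonzero small elements exist, and an element that dominates all small elements equals $\infty$.

\subsection{States and functionals}
A \textbf{state normalized at $y$} is an additive, order preserving map $f\colon S\to[0,\infty]$ with $f(y)=1$. These maps form the set $\mathcal S(S,y)$. A \textbf{functional} is a map $S\to[0,\infty]$ that preserves zero, addition, order and suprema of increasing sequences. A state or functional is \textbf{faithful} if it vanishes only at $0$. Nonzero functionals are faithful, because $\lambda(\infty)=\sup_n n\lambda(z)$ for $z\neq0$. There is always one, namely the functional that is infinite on $S\setminus\{0\}$.

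We quote two standard facts. Both are also used in \cite{BP}, and we need each of them once.
\begin{enumerate}[(F1)]
\item If $x\propto y$ and $f(x)<1$ for all $f\in\mathcal S(S,y)$, then $x<_s y$. The set $\mathcal S(S,y)$ is allowed to be empty. This goes back to Goodearl and Handelman; see \cite[Proposition 2.1]{OPR}.
\item If $f$ is a state, then $\tilde f(z)=\sup_{z'\ll z}f(z')$ defines a functional. See \cite{ERS} or \cite[Section 2]{BRTTW}.
\end{enumerate}

\section{States, functionals and the value $\beta(x,y)$}\label{Sec:Beta}

For $x\propto y$, Bosa and Petzka set
\[
\beta(x,y)=\inf\{l/k\mid k,l\geq1,\ kx\leq ly\}.
\]
We only need to know when this number vanishes.

\begin{definition}
An element $y\in S$ is \textbf{large} if $x<_s y$ for every small $x$.
\end{definition}

Clearly $\infty$ is large. An element can be both small and large, as happens in $S=\{0,\infty\}$.

\begin{lemma}[cf.\ {\cite[Lemma 4.10]{BP}}]\label{Large}
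For $y\in S$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $y$ is large.
\item $\beta(x,y)=0$ for every small $x$.
\item $\beta(x,y)=0$ for some $x\neq0$.
\item $y\neq0$, and no state in $\mathcal S(S,y)$ is faithful.
\item $\lambda(y)=\infty$ for every nonzero functional $\lambda$.
\end{enumerate}
In particular, if $y$ is large and $y\propto z$, then $z$ is large.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). For every $n$ we have $nx<_s y$, and so $\beta(x,y)<1/n$.

(ii)$\Rightarrow$(iii). Take any nonzero small $x$.

(iii)$\Rightarrow$(iv). We have $y\neq0$ since $x\propto y$. Every $f\in\mathcal S(S,y)$ satisfies $f(x)\leq\beta(x,y)=0$.

(iv)$\Rightarrow$(v). If $\lambda(y)$ were finite, $\lambda/\lambda(y)$ would be a faithful state.

(v)$\Rightarrow$(i). Let $x$ be small. As $y\neq0$, we have $x\propto y$. For $f\in\mathcal S(S,y)$, the functional $\tilde f$ of (F2) satisfies $\tilde f(y)\leq1$, so it is zero. Hence $f(x)\leq\tilde f(\infty)=0$, and (F1) gives $x<_s y$.

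The last assertion is immediate from (v).
\end{proof}

\section{Comparison Properties}\label{Sec:Comp}

\begin{definition}[\cite{OPR,BP}]\label{Properties}
The simple $\Cu$-semigroup $S$ has
\begin{itemize}
\item \textbf{$\omega$-comparison} if $x\leq\sum_{n=1}^\infty y_n$ whenever $x<_s y_n$ for all $n$;
\item the \textbf{CFP} if $x\leq\sum_{n=1}^\infty y_n$ whenever there is an $m$ with $x\leq my_n$ for all $n$;
\item \textbf{$\beta$-comparison} if $\beta(x,y)=0$ implies $x\leq y$;
\item \textbf{property (QQ)} if $my=\infty$ for some $m\geq1$ implies $y=\infty$;
\item \textbf{cancellation of small elements at infinity} if $s+y=\infty$, with $s$ small and $y\neq0$, implies $y=\infty$.
\end{itemize}
\end{definition}

This wording agrees with that of \cite{BP}. First, $x\leq\sum_n y_n$ means exactly that each $x'\ll x$ lies below a partial sum. Second, the CFP is stated there for a full sequence $(x_n)$ with $x_n\leq my_n$, and with $x_1$ in the conclusion. This makes no difference, since full sequences are increasing and nonzero constant sequences in $S$ are full. Third, (QQ) is stated there for properly infinite elements, and $\infty$ is the only nonzero $z\in S$ with $2z\leq z$.

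We begin with the easy implications, which correspond to \cite[Lemma 4.9 and Propositions 4.12, 4.24, 4.27]{BP}.

\begin{proposition}\label{Easy}
Let $S$ be a simple $\Cu$-semigroup.
\begin{enumerate}[\rm(i)]
\item $S$ has $\beta$-comparison if and only if $\infty$ is its only large element.
\item $\beta$-comparison implies $\omega$-comparison and {\rm(QQ)}.
\item {\rm(QQ)} implies the CFP and cancellation of small elements at infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{Large}, $\beta$-comparison forces a large element to dominate all small elements. Conversely, if $\beta(x,y)=0$, then $x=0$ or $y$ is large, and in the second case $y=\infty$ by assumption.

(ii) If $0\neq x<_s y_n$ for all $n$, then $\lambda(y_n)\geq\lambda(x)>0$ for every nonzero functional $\lambda$, so $\sum_n y_n$ is large. If $my=\infty$, then $y$ is large. In both cases, apply (i).

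(iii) If $0\neq x\leq my_n$ for all $n$, then $m\sum_n y_n=\infty$. If $s+y=\infty$ with $s$ small and $y\neq0$, then $s\leq ky$ for some $k$, so $(k+1)y=\infty$. In both cases, apply (QQ).
\end{proof}

We turn to the converses. Say that $z$ is a \textbf{tail} of $y$ if $z\leq y\leq z+s$ for some small $s$. If $y$ is not small, then all its tails are nonzero.

\begin{lemma}\label{Tails}
Suppose that $S$ satisfies {\rm(O5)}, and let $y\in S$ and $P\subseteq S$. Assume that for each tail $z$ of $y$ there is $u\in P$ with $u\ll z$. Then there is a sequence $(u_n)$ in $P$ with $\sum_{n=1}^\infty u_n\leq y$.
\end{lemma}

\begin{proof}
Put $z_0=y$. Given the tail $z_{n-1}$, use the assumption and \eqref{Interpolate} to choose $u_n\ll v_n\ll z_{n-1}$ with $u_n\in P$. By (O5) there is $z_n$ with $u_n+z_n\leq z_{n-1}\leq v_n+z_n$. Together with the earlier steps, this gives
\[
u_1+\dots+u_n+z_n\ \leq\ y\ \leq\ v_1+\dots+v_n+z_n.
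\]
The $v_j$ are small, so $z_n$ is a tail of $y$ and the construction continues. The left inequality yields $\sum_n u_n\leq y$.
\end{proof}

\begin{proposition}\label{QQ}
Let $S$ be a simple $\Cu$-semigroup satisfying {\rm(O5)}. If $S$ has the CFP and cancellation of small elements at infinity, then it has {\rm(QQ)}.
\end{proposition}

\begin{proof}
Let $my=\infty$. If $y$ is small, we cancel $my$ from $my+y=\infty$ and are done. Assume that $y$ is not small, and fix a small $x$.

Let $z$ be a tail of $y$, say $y\leq z+s$ with $s$ small. Then $z\neq0$ and $ms+mz=\infty$, so $mz=\infty$ by cancellation. By \eqref{Shrink}, $x\leq mu$ for some $u\ll z$. Thus Lemma \ref{Tails} applies to $P=\{u\mid x\leq mu\}$, and the CFP gives $x\leq\sum_n u_n\leq y$. As $x$ was an arbitrary small element, $y=\infty$.
\end{proof}

\begin{proposition}\label{Omega}
Let $S$ be a simple $\Cu$-semigroup satisfying {\rm(O5)}, in which each nonzero element dominates a sum of two nonzero elements. If $S$ has $\omega$-comparison, then it has $\beta$-comparison.
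\end{proposition}

\begin{proof}
Let $y$ be large and $x$ small. By Proposition \ref{Easy}(i) we have to show that $x\leq y$. By $\omega$-comparison, it suffices to find a series $\sum_n u_n\leq y$ with $x<_s u_n$ for all $n$.

Suppose that $y$ is small. Then $y\propto u$ for every $u\neq0$, so all nonzero elements are large. Starting from $z_0=y$, choose nonzero $u_n,z_n$ with $u_n+z_n\leq z_{n-1}$. The $u_n$ are as required.

Suppose that $y$ is not small, and choose $\tilde x$ with $x\ll\tilde x\ll\infty$. Let $z$ be a tail of $y$, say $y\leq z+s$ with $s$ small. Since $z\neq0$, we have $s\propto z$. Hence $y\propto z$, and $z$ is large. For some $k$ we therefore have
\[
(k+1)x\ll(k+1)\tilde x\leq kz.
\]
By \eqref{Shrink}, $x<_s u$ for some $u\ll z$. Now apply Lemma \ref{Tails} to $P=\{u\mid x<_s u\}$.
\end{proof}

\begin{remark}
The assumption on sums of two elements was used only for small $y$, and cancellation of small elements at infinity can replace it. Indeed, if $y$ is small and large, then $(k+1)y\leq ky$ for some $k$. So $ky=\infty$, and we may cancel $ky$ from $ky+y=\infty$. Thus a simple $\Cu$-semigroup satisfying (O5) has $\beta$-comparison if and only if it has $\omega$-comparison and cancellation of small elements at infinity.
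\end{remark}

\section{Applications to simple C*-algebras}\label{Sec:Appl}

Beyond the axioms, we need only the following well-known fact about C*-algebras (cf.\ \cite[Lemma 5.2]{BP}).

\begin{lemma}\label{Split}
Let $A$ be a simple C*-algebra. Then either $\Cu(A)$ is isomorphic to $\{0,1,2,\dots,\infty\}$, or each nonzero element of $\Cu(A)$ dominates a sum of two nonzero elements.
\end{lemma}

\begin{proof}
Let $a\in A\otimes\K$ be positive and nonzero, and put $B=\overline{a(A\otimes\K)a}$. Suppose that some positive element of $B$ has two distinct nonzero spectral values. Then $B$ contains nonzero orthogonal positive elements $b_1,b_2$, and $\langle b_1\rangle+\langle b_2\rangle=\langle b_1+b_2\rangle\leq\langle a\rangle$.

Otherwise $a$ is a multiple of a projection $p$, which is the unit of $B$. For each positive $b\in B$, the spectrum of $p+b$ in $B$ is then a single point, so $B=\mathbb Cp$. A simple C*-algebra with a one-dimensional corner is isomorphic to the compact operators on a Hilbert space. Hence the rank identifies $\Cu(A)$ with $\{0,1,2,\dots,\infty\}$.
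\end{proof}

We can now prove the theorem. The zero functional in (iii) and the zero element in (iv) are excluded, as is tacitly done in \cite{BP}.

\begin{theorem}[{\cite[Theorems 5.9 and 5.10]{BP}}]\label{Main}
Let $A$ be a simple C*-algebra, and consider the following conditions on $S=\Cu(A)$.
\begin{enumerate}[\rm(i)]
\item $S$ has $\omega$-comparison.
\item $S$ has $\beta$-comparison.
\item An element $y$ equals $\infty$ exactly when $\lambda(y)=\infty$ for all nonzero functionals $\lambda$.
\item A nonzero element $y$ equals $\infty$ exactly when $\mathcal S(S,y)$ contains no faithful state.
\item $S$ has property {\rm(QQ)}.
\item $S$ has the CFP and cancellation of small elements at infinity.
\end{enumerate}
Then
\[
{\rm(i)}\ \Longleftrightarrow\ {\rm(ii)}\ \Longleftrightarrow\ {\rm(iii)}\ \Longleftrightarrow\ {\rm(iv)}\ \Longrightarrow\ {\rm(v)}\ \Longleftrightarrow\ {\rm(vi)}.
\]
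\end{theorem}

\begin{proof}
By Lemma \ref{Large} and Proposition \ref{Easy}(i), each of (ii), (iii) and (iv) says that $\infty$ is the only large element. Proposition \ref{Easy} also gives (ii)$\Rightarrow$(i) and (ii)$\Rightarrow$(v)$\Rightarrow$(vi), and Proposition \ref{QQ} gives (vi)$\Rightarrow$(v). If $S\cong\{0,1,2,\dots,\infty\}$, then (ii) holds, since $y<_s y$ fails for $0<y<\infty$. In every other case, (i)$\Rightarrow$(ii) follows from Lemma \ref{Split} and Proposition \ref{Omega}.
\end{proof}

\begin{remark}
Bosa and Petzka also show that R\o rdam's simple nuclear algebra $C=D\rtimes_\alpha\mathbb Z$ from \cite{R03} fails the CFP \cite[Theorem 5.8]{BP}. That result is independent of Theorem \ref{Main} and its proof is already direct, so we only recall their argument. The algebra $D$ contains the image $G$ of a trivial line bundle and the image $Q$ of a Bott projection over $\prod_{j=1}^\infty S^2$. In $C$, the projection $G$ is infinite and $Q$ is finite. By construction, $\alpha(Q)$ dominates infinitely many orthogonal projections $q_n$, each equivalent to the image of a Bott projection. Twice a Bott projection dominates the trivial line bundle. Hence $\infty=\langle G\rangle\leq2\langle q_n\rangle$ for all $n$, whereas $\sum_n\langle q_n\rangle\leq\langle\alpha(Q)\rangle=\langle Q\rangle\neq\infty$.
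\end{remark}

\end{document}
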